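\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}

\title[Simplicial volume via local degree]{The simplicial volume of hyperbolic manifolds\\ with small geodesic boundary, via local degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an orientable complete hyperbolic manifold of dimension $n\geq 3$ and finite volume, with compact geodesic boundary. Frigerio and Pagliantini proved that the ratio of the Riemannian volume of $M$ to its simplicial volume approaches $v_n$, the volume of the regular ideal simplex, uniformly as $\vol(\partial M)/\vol(M)$ tends to zero.

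We give a short proof of their theorem. Like them, we use a discrete form of Thurston's smearing, but we determine the homology class of the smeared cycle by counting the simplices that cover a single point. This count is unaffected by the boundary and by the cusps, so the geometry of $M$ enters only through the volume of a neighbourhood of $M$.
\end{abstract}

\maketitle

\section{Definitions and statements}

All chains are singular chains with real coefficients. The norm of a chain is the sum of the absolute values of its coefficients. The seminorm of a relative homology class is the infimum of the norms of the chains that represent it. Continuous maps do not increase either quantity.

\subsection{Simplicial volume}
Let $K$ be a compact connected oriented $n$-manifold, possibly with boundary. Its fundamental class $[K]$ spans $H_n(K,\partial K)\cong\R$. Following Gromov~\cite{Gro}, the seminorm of $[K]$ is called the \emph{simplicial volume} of $K$ and is written $\|K\|$.

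\subsection{The hyperbolic case}
Fix $n\geq 3$. In what follows, $M$ is a connected orientable complete hyperbolic $n$-manifold of finite volume whose boundary is compact and totally geodesic. We write $\overline M$ for the compact manifold obtained by adding a cross-section at infinity to each cusp. The constant $v_n$ is the supremum of the volumes of geodesic $n$-simplices in $\HH^n$. It is attained by the regular ideal simplex~\cite{HM}.

The number $\|\overline M\|$ is always positive. When $\partial M=\emptyset$, Gromov and Thurston~\cite{Gro,Thu} showed that $\vol(M)/\|\overline M\|=v_n$ (see also~\cite{BP,Fra,Kue2}). When $\partial M\neq\emptyset$, the ratio is strictly smaller than $v_n$, by work of Jungreis and Kuessner~\cite{Jun,Kue1}. Our aim is a simpler proof of the following result.

\begin{theorem}[Frigerio and Pagliantini~\cite{FP}]\label{main}
For each $\eta>0$ there is $k=k(n,\eta)>0$ such that every $M$ as above with $\partial M\neq\emptyset$ satisfies
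\[
\frac{\vol(\partial M)}{\vol(M)}\leq k
\quad\Longrightarrow\quad
\frac{\vol(M)}{\|\overline M\|}\geq v_n-\eta .
\]
\end{theorem}

For compact $M$ and $n\geq 4$, a converse was later proved by Bucher, Frigerio and Pagliantini~\cite{BFP}. We deduce Theorem~\ref{main} from the next inequality, in which $\partial M$ may be empty.

\begin{theorem}\label{ineq}
For each $v\in(0,v_n)$ there is $R=R(n,v)>0$ such that every $M$ as above satisfies
\[
v\,\|\overline M\|\leq \vol(M)+\vol(\partial M)\int_0^R\cosh^{n-1}t\,dt .
\]
\end{theorem}

If $\partial M=\emptyset$, letting $v\to v_n$ gives $\|\overline M\|\leq\vol(M)/v_n$. This is the harder half of the theorem of Gromov and Thurston, which our argument does not use.

\subsection{Outline of the argument}
We average the isometric copies of one large simplex, with signs, and move their vertices to a net. The averaging, and the cancellation of faces by reflections, are Thurston's~\cite[Chapter 6]{Thu}. Discrete versions appear in~\cite{BP,Fra,LS}. The closest earlier work is~\cite{FP}, from which we also take the plan of smearing in the complete extension of $M$ and then retracting onto a compact core.

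The difference lies in how the class of the cycle is found. In~\cite{FP} the cycle is paired with the volume form of the core. This calls for a smoothing operator and a volume cocycle, a separate treatment of the simplices that cross the boundary, a lower bound on the total weight of the others, and a limit over deeper and deeper truncations of the cusps.

We compute instead the local degree at one point $p$. This is a standard way to recognise a fundamental cycle (for straight chains see, for example,~\cite{Ago}). For a smeared cycle it is immediate: the isometries that move a set $C$ over $p$ have measure $\vol(C)$, wherever $p$ lies. All the steps just listed become unnecessary. Moreover, the net need not be adapted to the boundary, and the model simplex need not be regular. We use neither the continuity of volume at ideal simplices nor measure homology or bounded cohomology.

Section~\ref{geom} fixes the geometric setting and Section~\ref{smear} constructs the cycle. In Section~\ref{proof} we estimate its norm and its degree.

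\section{The extension and the core}\label{geom}

\subsection{The complete extension}
Attach to $M$ the funnels $\partial M\times[0,\infty)$ with the metric $dt^2+\cosh^2(t)\,h$, where $h$ is the metric of $\partial M$. This is the hyperbolic metric in normal coordinates about a hyperplane, so we obtain a complete hyperbolic manifold $X$ without boundary. Let
\[
\pi\colon\HH^n\longrightarrow X=\Gamma\backslash\HH^n
\]
be its universal covering. The group $\Gamma$ acts freely and preserves orientation, and we give $X$ the orientation induced from $\HH^n$.

Write $N_R(\cdot)$ for closed $R$-neighbourhoods in $X$. On the funnels, $t$ is the distance from $M$. Hence
\begin{equation}\label{tube}
\vol(N_R(M))=\vol(M)+\vol(\partial M)\int_0^R\cosh^{n-1}t\,dt .
\end{equation}

\subsection{The compact core}
Remove from $M$ any system of standard open cusp neighbourhoods whose closures are disjoint from each other and from $\partial M$. What remains is a compact manifold $K$ homeomorphic to $\overline M$, and $X$ is obtained from $K$ by attaching $\partial K\times[0,\infty)$. Collapsing the half-lines gives a continuous map
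\[
r\colon X\to K,\qquad r|_K=\mathrm{id},\qquad r(X\setminus K)\subseteq\partial K .
\]

\section{Straight simplices and smearing}\label{smear}

\subsection{Straight simplices}
We use the hyperboloid model $\HH^n\subseteq\R^{n+1}$. The full isometry group $G$ of $\HH^n$ acts linearly, and $\det g=\pm1$ according to whether $g$ preserves or reverses orientation.

For a tuple $\bx=(x_0,\dots,x_m)$ of points of $\HH^n$, the \emph{straight simplex} $[\bx]$ sends the point with barycentric coordinates $(t_0,\dots,t_m)$ to the radial projection of $\sum t_ix_i$ onto $\HH^n$. This construction commutes with isometries and with passing to faces. The image, also denoted by $[\bx]$, is the convex hull of the vertices.

Suppose that $m=n$ and $\det\bx\neq0$. Then $[\bx]$ is a smooth embedding and, with the usual orientation of $\HH^n$, its orientation sign is $\varepsilon(\bx)=\operatorname{sign}\det\bx$. A point is interior to $[\bx]$ exactly when its coordinates in the basis $\bx$ are all positive.

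\begin{lemma}\label{model}
Let $0<v<v_n$. There are a tuple $\bq=(q_0,\dots,q_n)$ in $\HH^n$, a compact set $C\subseteq\HH^n$ with $\vol(C)\geq v$, and $\delta>0$ with the following property. If $g\in G$ and $\dist(x_i,gq_i)\leq\delta$ for $i=0,\dots,n$, then
\[
\det\bx\neq0,\qquad \varepsilon(\bx)=\det g,\qquad gC\subseteq[\bx].
\]
\end{lemma}

\begin{proof}
The interior of any geodesic simplex is an increasing union of compact simplices (shrink it towards an interior point in the projective model). So some $[\bq]$ has volume greater than $v$, and we order its vertices so that $\det\bq>0$. Choose a compact set $C$ in its interior with $\vol(C)\geq v$.

The points of $C$ have positive coordinates in the basis $\bq$. By continuity and compactness, every $\bx$ close enough to $\bq$ has positive determinant, and the points of $C$ have positive coordinates in the basis $\bx$. This gives $\delta$ for $g=1$. For general $g$, apply this case to $g^{-1}\bx$.
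\end{proof}

Fix $v$, $\bq$, $C$ and $\delta$ as in the lemma, and put
\[
D=\max_{i,j}\dist(q_i,q_j)+2\delta,\qquad R=D+\delta .
\]
These choices depend only on $n$ and $v$.

\subsection{Haar measure}
We need the following standard facts (see~\cite{BP,Rat}). The Haar measure $\mu$ of $G$ is invariant under left translations, right translations and inversion. It can be scaled so that, for all $y\in\HH^n$ and all Borel sets $A\subseteq\HH^n$,
\begin{equation}\label{haar}
\mu\{g: gy\in A\}=\vol(A)=\mu\{g: y\in gA\}.
\end{equation}
The second equality follows from the first by inversion.

\subsection{Voronoi cells}
Choose a maximal $\delta$-separated subset of $X$ and let $\Lambda\subseteq\HH^n$ be its preimage. Then $\Lambda$ is $\Gamma$-invariant, bounded sets contain finitely many of its points, and every point of $\HH^n$ is within $\delta$ of it. For $x\in\Lambda$ let
\[
V_x=\{y\in\HH^n:\dist(y,x)<\dist(y,x')\text{ for all }x'\in\Lambda\setminus\{x\}\}.
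\]
These cells are pairwise disjoint, $V_x$ lies in the $\delta$-ball about $x$, and $\gamma V_x=V_{\gamma x}$ for $\gamma\in\Gamma$. They cover $\HH^n$ outside a countable union of bisecting hyperplanes, which is a null set.

\subsection{The smeared cycle}
For $\bx\in\Lambda^{n+1}$ set
\[
G_\bx=\{g\in G: gq_i\in V_{x_i}\text{ for }i=0,\dots,n\},
\qquad
a(\bx)=\int_{G_\bx}\det g\,d\mu(g).
\]
By~\eqref{haar}, the sets $G_\bx$ have finite measure and partition $G$ up to a null set. Since $G_{\gamma\bx}=\gamma G_\bx$, the function $a$ is $\Gamma$-invariant.

Let $W$ be the set of those $\bx$ for which $G_\bx\neq\emptyset$ and $\pi([\bx])$ meets $K$. The group $\Gamma$ acts freely on $W$. For $\bx\in W$, Lemma~\ref{model} shows that $[\bx]$ is non-degenerate and that
\begin{equation}\label{sign}
a(\bx)=\varepsilon(\bx)\,\mu(G_\bx).
\end{equation}
Our chain is
\[
z=\sum_{\bx\in\Gamma\backslash W}a(\bx)\;\pi\circ[\bx].
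\]

This sum is finite. Indeed, if $\bx\in W$, then all the vertices, and hence all of $[\bx]$, lie within $D$ of $x_0$. So $\pi(x_0)$ belongs to the finite set $\pi(\Lambda)\cap N_D(K)$. Let $F\subseteq\Lambda$ consist of one lift of each point of this set. Every orbit in $W$ has exactly one representative with $x_0\in F$, and each $x_0$ leaves finitely many choices for the other vertices.

\begin{lemma}\label{cycle}
The boundary of $z$ is a chain in $X\setminus K$. Hence $r_*z$ is a relative cycle of $(K,\partial K)$.
\end{lemma}

\begin{proof}
Fix an index $i$ and points $x_j\in\Lambda$, $j\neq i$, spanning a straight $(n-1)$-simplex whose projection $\nu$ meets $K$. It suffices to show that the terms of $z$ whose $i$-th face is $\nu$ have total coefficient zero.

Each such term has exactly one lift with vertices $x_j$ for $j\neq i$. Conversely, any $x_i\in\Lambda$ with $G_\bx\neq\emptyset$ completes these points to a tuple $\bx\in W$, because $\nu$ meets $K$. The total coefficient is therefore
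\[
\sum_{x_i\in\Lambda}a(\bx)=\int_E\det g\,d\mu(g),
\qquad E=\{g: gq_j\in V_{x_j}\text{ for all }j\neq i\},
\]
where $\mu(E)<\infty$ by~\eqref{haar}. Let $s$ be the reflection in the hyperplane through the points $q_j$, $j\neq i$. The map $g\mapsto gs$ preserves $E$ and $\mu$ and changes the sign of $\det g$, so the integral vanishes.
\end{proof}

\section{Proof of the theorems}\label{proof}

We first bound the norm of $z$ from above.

\begin{lemma}\label{norm}
We have $\|z\|\leq\vol(N_R(M))$.
\end{lemma}

\begin{proof}
For fixed $x_0$, the sets $G_\bx$ are disjoint subsets of $\{g: gq_0\in V_{x_0}\}$, which has measure $\vol(V_{x_0})$. Using the representatives with $x_0\in F$, we get
\[
\|z\|\leq\sum_{x\in F}\vol(V_x).
\]
The cells $\gamma V_x$ with $\gamma\in\Gamma$ and $x\in F$ are pairwise disjoint, so $\pi$ is injective on $\bigcup_{x\in F}V_x$. It maps this union into $N_{D+\delta}(K)\subseteq N_R(M)$.
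\end{proof}

\subsection{The local degree}
By Lemma~\ref{cycle}, the class of $r_*z$ is $\lambda[K]$ for some $\lambda\in\R$.

\begin{lemma}\label{degree}
We have $\lambda\geq v$.
\end{lemma}

\begin{proof}
The boundaries of the simplices $[\bx]$, $\bx\in W$, form a $\Gamma$-invariant null set. Pick a point $p$ outside this set such that $\bar p=\pi(p)$ is interior to $K$. The natural map
\[
H_n(K,\partial K)\longrightarrow H_n(K,K\setminus\{\bar p\})=\R
\]
sends $[K]$ to $1$, so it sends the class of $r_*z$ to $\lambda$.

The map $r$ is the identity near $\bar p$, and $r^{-1}(\bar p)=\{\bar p\}$. So, for $\bx\in W$, the preimages of $\bar p$ under $r\circ\pi\circ[\bx]$ correspond to the finitely many points of $\Gamma p\cap[\bx]$. They are interior points of the simplex, and at each of them the map is a local diffeomorphism of sign $\varepsilon(\bx)$. By excision (as in~\cite[Proposition 2.30]{Hat}), this singular simplex represents $\varepsilon(\bx)\cdot\#(\Gamma p\cap[\bx])$ in $H_n(K,K\setminus\{\bar p\})$. With~\eqref{sign}, this gives
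\[
\lambda=\sum_{\bx\in\Gamma\backslash W}\mu(G_\bx)\cdot\#\{\gamma\in\Gamma: p\in[\gamma\bx]\}
=\sum_{\bx\in W,\ p\in[\bx]}\mu(G_\bx).
\]

Almost every $g\in G$ lies in some $G_\bx$. If in addition $p\in gC$, then $p\in[\bx]$ by Lemma~\ref{model}, and hence $\bx\in W$. By~\eqref{haar},
\[
\lambda\geq\mu\{g: p\in gC\}=\vol(C)\geq v.\qedhere
\]
\end{proof}

\subsection{Conclusion}
Lemmas~\ref{degree} and~\ref{norm} give
\[
v\,\|\overline M\|\leq\lambda\,\|K\|\leq\|r_*z\|\leq\|z\|\leq\vol(N_R(M)).
\]
In view of~\eqref{tube}, this is Theorem~\ref{ineq}.

To obtain Theorem~\ref{main}, we may assume that $\eta<v_n$. Take $v=v_n-\eta/2$ and $R=R(n,v)$, and set
\[
c=\int_0^R\cosh^{n-1}t\,dt,\qquad k=\frac{\eta}{2cv_n}.
\]
Then $k$ depends only on $n$ and $\eta$. If $\vol(\partial M)\leq k\vol(M)$, Theorem~\ref{ineq} yields
\[
\frac{\vol(M)}{\|\overline M\|}\geq\frac{v}{1+ck}\geq v-v_nck=v_n-\eta ,
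\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{Ago} I.~Agol, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, arXiv:math/9906182.

\bibitem{BP} R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic geometry}, Universitext, Springer, 1992.

\bibitem{BFP} M.~Bucher, R.~Frigerio and C.~Pagliantini, \emph{A quantitative version of a theorem by Jungreis}, arXiv:1503.03837.

\bibitem{Fra} S.~Francaviglia, \emph{Hyperbolic volume of representations of fundamental groups of cusped 3-manifolds}, Int. Math. Res. Not. (2004), arXiv:math/0305275.

\bibitem{FP} R.~Frigerio and C.~Pagliantini, \emph{The simplicial volume of hyperbolic manifolds with geodesic boundary}, Algebr. Geom. Topol. \textbf{10} (2010), 979--1001.

\bibitem{Gro} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

\bibitem{HM} U.~Haagerup and H.~J.~Munkholm, \emph{Simplices of maximal volume in hyperbolic $n$-space}, Acta Math. \textbf{147} (1981), 1--11.

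\bibitem{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Jun} D.~Jungreis, \emph{Chains that realize the Gromov invariant of hyperbolic manifolds}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 643--648.

\bibitem{Kue1} T.~Kuessner, \emph{Efficient fundamental cycles of cusped hyperbolic manifolds}, Pacific J. Math. \textbf{211} (2003), 283--313.

\bibitem{Kue2} T.~Kuessner, \emph{Proportionality principle for cusped manifolds}, Arch. Math. (Brno) \textbf{43} (2007), 485--490.

\bibitem{LS} C.~L\"oh and R.~Sauer, \emph{Degree theorems and Lipschitz simplicial volume for non-positively curved manifolds of finite volume}, J. Topol. \textbf{2} (2009), 193--225.

\bibitem{Rat} J.~G.~Ratcliffe, \emph{Foundations of hyperbolic manifolds}, Graduate Texts in Mathematics 149, Springer, 1994.

\bibitem{Thu} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

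\end{thebibliography}

\end{document}
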